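\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\sdist}{\mathrm{d}_{\mathrm{S}}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Subspace Codes of Large Distance]{A Short Determination of the
  Optimal Mixed-Dimension Subspace Codes of Large Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 94B05, 05B25, 51E20; Secondary 51E14, 51E23}
\keywords{Subspace code, partial spread, dimension distribution,
  inclusion-exclusion}

\begin{document}

\begin{abstract}
  Let $\smax_q(v,d)$ be the largest number of subspaces of $\F_q^v$ at
  mutual subspace distance at least $d$. Honold, Kiermaier and Kurz
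  found these numbers for $d\geq v-1$, together with the dimension
  distributions of all optimal codes. We give a short, self-contained
  proof of their theorem by counting the vectors outside one codeword.
  The hardest case reduces to a linear inequality, obtained from two
  terms of inclusion-exclusion. Counting lines instead of vectors also
  shortens the proof of their general bounds for $d=v-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $V$ a vector space of dimension $v\geq 3$
over $\F_q$. A \emph{subspace code} is a set $\C$ of subspaces of $V$,
called \emph{codewords}. In the model of network coding due to Koetter
and Kschischang \cite{kk08}, its ability to correct errors is measured
by the metric
\[
  \sdist(X,Y)=\dim(X+Y)-\dim(X\cap Y).
\]
We write $\smax_q(v,d)$ for the largest size of a code whose distinct
codewords are at distance at least $d$, and call such codes of this
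size \emph{optimal}. The corresponding maximum for codes of constant
dimension $k$ is $\smax_q(v,d;k)$. The numbers
$\delta_i=\#\{X\in\C;\dim(X)=i\}$ form the \emph{dimension
  distribution} of $\C$.

The value of $\smax_q(v,v)$ and partial results on $\smax_q(v,v-1)$
appear in work of Gabidulin and Bossert \cite{gb09}. The complete
answer for $d=v-1$, including all optimal dimension distributions, is
the main theorem of Honold, Kiermaier and Kurz
\cite[Th.~3.2]{hkk16}. It is restated below as Theorem~\ref{thm:main}.
Later accounts such as \cite{hk18,hkk-johnson} refer to \cite{hkk16}
for it, and we know of no other proof.

The difficulty lies in the case $v=2k+1$, where a code may have many
codewords of both dimensions $k$ and $k+1$. One has to show that the
larger codewords cover too many points to leave room for the smaller
ones. In \cite{hkk16} this is done with a family of Bonferroni-type
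inequalities for the moments of the point degrees. The best member of
the family is selected for each value of $\delta_{k+1}$, and the
resulting piecewise quadratic bound is compared with a linear function
on each piece. The proof also quotes Beutelspacher's theorem on
partial spreads \cite{beutelspacher75}.

We keep the idea of comparing covered points, but need neither moments
nor optimization. The new observation is that \emph{all but $q^k+1$ of
  the larger codewords can be ignored}. By duality we may assume that
at least half of the codewords have dimension $k$, and $q^k+1$ larger
codewords already leave too little room for half of an optimal
code. For so few subspaces the elementary estimate
\begin{equation}\label{eq:ie}
  \#(B_1\cup\dots\cup B_t)\geq\sum_i\#B_i-\sum_{i<j}\#(B_i\cap B_j)
\end{equation}
suffices, although it is in general too weak for the whole family. If
we count only the vectors outside one fixed codeword, a common factor
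cancels and the single linear inequality \eqref{eq:key} remains. The
same count settles the other mixed-dimension cases. We also prove the
required instance of Beutelspacher's theorem, so that only linear
algebra over finite fields is assumed.

Section~\ref{sec:prelim} records two counting formulas and a classical
construction. Section~\ref{sec:general} treats the distances $v$,
$v-1$ and $v-2$ in turn. The proof of the main theorem ends in
Section~\ref{ssec:v-1}; Section~\ref{ssec:v-2} is a further
application of the method.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=\lfloor v/2\rfloor$ and $n=q^{v-k}$. Subspaces are
regarded as sets of vectors, so that $\#X=q^{\dim(X)}$, and are called
\emph{disjoint} if they meet in $\{0\}$. Points, lines and planes are
subspaces of dimension $1$, $2$ and $3$. \emph{Duality} refers to the
isometry $X\mapsto X^\perp$ given by a non-degenerate symmetric
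bilinear form. It reverses dimension distributions.

\subsection{Subspaces at Large Distance}

For subspaces $X,Y$ put $e=e(X,Y)=\dim(X)+\dim(Y)-v$. Then
\begin{equation}\label{eq:e}
  \dim(X\cap Y)+\codim(X+Y)=v-\sdist(X,Y),\qquad
  \dim(X\cap Y)-\codim(X+Y)=e.
\end{equation}
In particular, $\sdist(X,Y)\geq v-1$ implies
\begin{equation}\label{eq:position}
  |e|\leq 1,\qquad \dim(X\cap Y)=\max\{e,0\},\qquad
  X+Y=V\text{ if }e\geq 0.
\end{equation}

\subsection{Counting Outside a Subspace}

Fix a subspace $Y\neq V$ and let $s=q^{\codim(Y)}-1$ be the number of
its cosets other than $Y$. A subspace $X$ with $X+Y=V$ meets each
coset in $\#(X\cap Y)$ vectors. Hence
\begin{equation}\label{eq:outside}
  \#(X\setminus Y)=s\cdot\#(X\cap Y),\qquad
  \#(V\setminus Y)=s\cdot\#Y.
\end{equation}
Mutually disjoint subspaces $X_i$ with $X_i+Y=V$ therefore satisfy
\begin{equation}\label{eq:pack}
  \sum_i\#(X_i\cap Y)\leq\#Y.
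\end{equation}

\subsection{A Classical Construction}\label{ssec:construction}

The following subspaces underlie the usual constructions of spreads
and partial spreads; cf.\ \cite[Sect.~2]{hkk-spreads}. Take
$V=U\times\F_n$, where $U$ is a $k$-dimensional $\F_q$-subspace of the
field $\F_n$, and put
\[
  S=\{0\}\times\F_n,\qquad G_a=\{(u,au);u\in U\}\quad(a\in\F_n).
\]
These $n+1$ subspaces are mutually disjoint. Thus $\sdist(G_a,S)=v$,
and $\sdist(G_a,G_b)=2k$ for $a\neq b$.

\section{Optimal Codes for General Parameters}\label{sec:general}

\subsection{Subspace Distance $v$}

Two subspaces are at distance $v$ exactly when they are complementary.

\begin{theorem}[cf.\ {\cite{gb09}, \cite[Th.~3.1]{hkk16}}]\label{thm:v}
  \leavevmode
  \begin{enumerate}[(i)]
  \item For odd $v$ we have $\smax_q(v,v)=2$, and the optimal codes
    form $(v+1)/2$ classes under isometries of the ambient metric
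    space.
  \item For $v=2k$ we have $\smax_q(v,v)=q^k+1$, and all codewords of
    an optimal code have dimension $k$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Three mutually complementary subspaces all have dimension $v/2$. For
  odd $v$ the optimal codes are therefore the complementary pairs.
  Those of dimensions $i$ and $v-i$, where $0\leq i\leq k$, form one
  $\GL(V)$-orbit. The orbits are distinguished by the number
  $q^{i(v-i)}$ of subspaces at distance $v$ from a codeword. For even
  $v$, \eqref{eq:pack} allows at most $n$ codewords besides a given
  $k$-dimensional one, and Section~\ref{ssec:construction} attains
  this bound.
\end{proof}

\subsection{Subspace Distance $v-1$}\label{ssec:v-1}

We now come to the main theorem.

\begin{theorem}[{\cite[Th.~3.2]{hkk16}}]\label{thm:main}
  \leavevmode
  \begin{enumerate}[(i)]
  \item Let $v=2k\geq 4$, so that $n=q^k$. Then
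    $\smax_q(v,v-1)=\smax_q(v,v;k)=n+1$. The optimal codes have exactly
    the following dimension distributions
    $(\delta_{k-1},\delta_k,\delta_{k+1})$:
    \[
      (0,n+1,0),\quad(1,n,0),\quad(0,n,1),\quad(1,n-1,1).
    \]
  \item Let $v=2k+1\geq 5$, so that $n=q^{k+1}$. Then
    $\smax_q(v,v-1)=\smax_q(v,v-1;k)=n+1$. The optimal codes have
    exactly the following dimension distributions
    $(\delta_{k-1},\delta_k,\delta_{k+1},\delta_{k+2})$:
    \begin{gather*}
      (0,n+1,0,0),\quad(0,n,1,0),\quad(0,n,0,1),\\
      (0,0,n+1,0),\quad(0,1,n,0),\quad(1,0,n,0).
    \end{gather*}
  \end{enumerate}
  In both parts all other $\delta_i$ vanish.
\end{theorem}

\begin{proof}
  \emph{Existence.} We use the examples of \cite{hkk16}, written in
  the coordinates of Section~\ref{ssec:construction}. By the triangle
  inequality, the $G_a$ together with any subspace at distance at most
  $1$ from $S$ form a code of distance at least $v-1$. That subspace
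  can have dimension $v-k-1$, $v-k$ or $v-k+1$. Up to duality this
  gives every listed distribution except $(1,n-1,1)$. For the latter
  write $U=U'\oplus P$ with $P$ a point, and replace $G_0$ and $S$ by
  $U'\times\{0\}$ and $P\times\F_n$. These two subspaces are
  complementary, and each is at distance $1$ from the one it replaces.

  \smallskip
  \emph{Necessity.} Let $\C$ have distance at least $v-1$ and size at
  least $n+1\geq 5$. We show that its distribution is listed, using
  \eqref{eq:position} throughout. At most one codeword has dimension
  $<k$, and at most one has dimension $>v-k$. So some codeword has
  dimension $k$ or $v-k$, and all dimensions lie between $k-1$ and
  $v-k+1$.

  (i) If all codewords have dimension $k$, they are mutually
  complementary and Theorem~\ref{thm:v} applies. Otherwise we may
  assume by duality that some $Y\in\C$ has dimension $k+1$. The other
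  codewords are mutually disjoint and each spans $V$ with $Y$, so
  \eqref{eq:pack} gives $\delta_{k-1}+q\delta_k\leq qn$. As
  $\delta_{k-1}\leq 1$ and $\delta_{k-1}+\delta_k\geq n$, the
  distribution is $(0,n,1)$ or $(1,n-1,1)$.

  (ii) Suppose that some $Y\in\C$ has dimension $k+2$. The other
  codewords then have dimension at most $k$. One of them has dimension
  $k$, which excludes dimension $k-1$. Now \eqref{eq:pack} gives
  $q\delta_k\leq qn$, and the distribution is $(0,n,0,1)$. By duality
  we may assume from now on that only the dimensions $k$ and $k+1$
  occur and that $\delta_k\geq\delta_{k+1}$. In particular,
  $\delta_k>n/2$. Put $s=q^k-1$.

  Let $\delta_{k+1}\geq 1$. Choose distinct $(k+1)$-dimensional
  codewords $Y,Y_1,\dots,Y_t$, where
  \[
    t=\min\{\delta_{k+1}-1,\,q^k\}.
  \]
  By \eqref{eq:outside} there are $ns$ vectors outside $Y$. Each
  $k$-dimensional codeword contains $s$ of them and shares none with
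  another codeword. Each $Y_i$ contains $qs$ of them and shares at
  most $q-1$ with any other $Y_j$. So \eqref{eq:ie} gives
  $\delta_ks+tqs-\binom{t}{2}(q-1)\leq ns$. Dividing by $s$ and using
  $t-1\leq s$, we obtain
  \begin{equation}\label{eq:key}
    \delta_k+\frac{q+1}{2}\,t\leq n.
  \end{equation}
  Here $t=q^k$ would give $\delta_k<n/2$. Hence $t=\delta_{k+1}-1$ and
  $\delta_k+t=\#\C-1\geq n$. Since $(q+1)/2>1$, \eqref{eq:key} forces
  $t=0$ and $\delta_k=n$. The distribution is $(0,n,1,0)$.

  Finally, for $\delta_{k+1}=0$ we must exclude $n+2$ mutually disjoint
  $k$-dimensional subspaces.\footnote{This is Beutelspacher's bound
    \cite{beutelspacher75}. What follows is a form of the standard
    hyperplane argument; cf.\ \cite[Sect.~2]{hkk-spreads}.}
  Let $Y$ be one of them. Each of the other $n+1$ lies in one of the
  $(n-1)/(q-1)$ hyperplanes through $Y$, so some such hyperplane $H$
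  contains $q$ of them. The remaining $n+1-q=qs+1$ meet $H$ in
  dimension at least $k-1$. Therefore
  \[
    q^ks=\#(H\setminus Y)\geq qs+(qs+1)(q^{k-1}-1)=q^ks+q^{k-1}-1,
  \]
  which contradicts $k\geq 2$.
\end{proof}

\subsection{Subspace Distance $v-2$}\label{ssec:v-2}

For even $v$, the proof of the next theorem in \cite{hkk16} combines
several different double counts, according to the number of codewords
outside the middle layer. For $v\geq 8$ one count is enough, namely
that of the lines disjoint from a fixed codeword.

\begin{theorem}[cf.\ {\cite[Th.~3.3]{hkk16}}]\label{thm:v-2}
  \leavevmode
  \begin{enumerate}[(i)]
  \item For $v=2k\geq 8$ we have
    $q^{2k}+1\leq\smax_q(v,v-2)=\smax_q(v,v-2;k)\leq(q^k+1)^2$.
    For the smaller even values of $v$,
    \begin{align*}
      \smax_q(4,2)&=q^4+q^3+2q^2+q+3,\\
      \smax_q(6,4)&\leq\max\{\smax_q(6,4;3),\,q^6+q^3+4\}\leq(q^3+1)^2.
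    \end{align*}
  \item For $v=2k+1\geq 5$ we have
    $2q^{k+1}+1\leq\smax_q(v,v-2)\leq 2q^{k+1}+2$. The upper bound is
    attained for $v=5$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) Let $v=4$.\footnote{The case $d=2$ is known for all $v$; see
    \cite{aa09}.} A point or plane is incident with $q^2+q+1$ lines,
  and a line with $2q+2\leq q^2+q+1$ points and planes. A code with
  $x$ points and planes thus omits at least $x$ lines. So the code
  formed by $\{0\}$, $V$ and all $(q^2+1)(q^2+q+1)$ lines is optimal.

  Now let $k\geq 3$. We first recall the known bounds in constant
  dimension. The graphs of the maps $x\mapsto ax+bx^q$ on $\F_{q^k}$,
  together with $\{0\}\times\F_{q^k}$, are $q^{2k}+1$ subspaces meeting
  pairwise in at most a point. Conversely, Theorem~\ref{thm:main}(ii)
  applied to $V/P$ shows that a point $P$ lies in at most $q^k+1$
  codewords of dimension $k$. Counting points gives
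  $\delta_k\leq(q^k+1)^2$.

  Let $\C$ have distance at least $v-2$ and a codeword of dimension
  $\neq k$. It remains to show that $\#\C\leq q^{2k}+1$ for $k\geq 4$,
  and $\#\C\leq q^6+q^3+4$ for $k=3$. By \eqref{eq:e}, two distinct
  codewords have $|e|\leq 2$. They are disjoint if $e<0$ and span $V$
  if $e>0$. They meet in a line if $e=2$, and in at most a point
  otherwise.

  Call a codeword \emph{large} or \emph{small} if its dimension is $>k$
  or $<k$, respectively. By duality assume that there are $t+1\geq 1$
  large codewords and at most as many small ones, so that
  $\#\C\leq\delta_k+2t+2$. If $t\geq 1$, the large codewords have
  dimension $k+1$ and mutually disjoint duals. Hence in every case
  \begin{equation}\label{eq:t}
    t\leq\frac{q^{2k}-q^{k-1}}{q^{k-1}-1}<2q^{k+1}.
  \end{equation}
  If $\delta_k=0$, then $\#\C\leq 4q^{k+1}\leq q^{2k}$. So assume
  $\delta_k>0$, in which case all dimensions lie between $k-2$ and
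  $k+2$. Fix a large codeword $Y$.

  If $Y$ is a hyperplane, then $k=3$ and $t=0$, and we argue dually to
  \cite{hkk16}. Each plane of $\C$ contains $q^2$ of the $q^5$ points
  outside $Y$, and each point is on at most $q^3+1$ of these planes.
  So $\#\C\leq q^3(q^3+1)+2$.

  Otherwise let $N\geq 1$ be the number of lines of $V/Y$, and call a
  line of $V$ \emph{free} if it is disjoint from $Y$. Lifting a fixed
  basis of each line of $V/Y$ shows that a subspace $X$ with $X+Y=V$
  contains $N\cdot\bigl(\#(X\cap Y)\bigr)^2$ free lines. For $t=0$ this
  gives $\delta_k\leq q^{2k}$, with equality only if every free line
  lies in a $k$-dimensional codeword. For $t\geq 1$, \eqref{eq:ie}
  gives $\delta_kq^2N+tq^4N-\binom{t}{2}\leq q^{2k+2}N$. In both cases
  \begin{equation}\label{eq:lines}
    \delta_k\leq q^{2k}-t\left(q^2-\frac{t-1}{2q^2N}\right).
  \end{equation}

  Let $k\geq 4$. If $t\geq 1$, then $N\geq q^{2k-6}\geq q^{k-2}$, so by
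  \eqref{eq:t} the bracket exceeds $q^2-q\geq 2$. Hence
  $\#\C<q^{2k}+2$. If $t=0$, we are done unless there is a small
  codeword $Z$. Since $\dim(Z)\geq 2>\dim(Z\cap Y)$, some point of $Z$
  is outside $Y$. A free line through this point lies in no
  $k$-dimensional codeword. So $\delta_k<q^{2k}$, and again
  $\#\C<q^{2k}+2$.

  For $k=3$ we have $N=1$ and $t\leq q^4+q^2$, so \eqref{eq:lines}
  yields $\#\C\leq q^6+2-t(q^2-5)/2$. This is at most $q^6+2$ for
  $q\geq 3$, and at most $76=2^6+2^3+4$ for $q=2$.

  (ii) Codewords whose dimensions have the same parity are at even
  distance, hence at distance at least $v-1$. So
  $\smax_q(v,v-2)\leq 2\smax_q(v,v-1)=2n+2$.

  For the lower bounds we write down directly the shortened Gabidulin
  codes used in \cite{hkk16}.\footnote{For $q=2$ the bounds in (ii) go
    back to \cite[Th.~5]{etzion13}. Other optimal codes for $v=5$ are
    constructed in \cite{cps18}.}
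  Let $\trace\colon\F_n\to\F_q$ be the trace, and take
  $U=\ker(\trace)$ in Section~\ref{ssec:construction}. Fix $c\in\F_n$
  with $\trace(c)\neq 0$. For $b\in\F_n$ let $Y_b$ be the image of the
  $\F_q$-linear map
  \[
    \phi_b\colon\F_n\to V,\qquad
    x\mapsto\bigl(x^q-x,\;(bx)^q-bx+cx\bigr).
  \]
  If $\phi_b(x)=\phi_{b'}(x')$, then $x-x'\in\F_q$ and
  $\trace\bigl(c(x-x')\bigr)=0$. So $x=x'$, and then
  $(b-b')x\in\F_q$. Thus the $Y_b$ have dimension $k+1$ and meet
  pairwise in at most a point. Next, $\phi_b(x)\in G_a$ means
  \[
    (b^q-a)x^q+(a-b+c)x=0.
  \]
  The sum of the two coefficients has nonzero trace, so there are at
  most $q$ solutions, and $\dim(Y_b\cap G_a)\leq 1$. Finally,
  $Y_b\cap S=\phi_b(\F_q)$ is a point outside $S_0=\{0\}\times U$.
  Hence the $G_a$, the $Y_b$ and $S$ are $2n+1$ subspaces at mutual
  distance at least $2k-1$.

  For $k=2$, both $S$ and $S_0$ are at distance at least $4$ from all
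  $G_a$ and $Y_b$. Replace $S$ by a line $L\subset S$ with $L\neq S_0$
  and a plane $T\supset S_0$ with $T\neq S$. Both are at distance at
  least $3$ from all $G_a$ and $Y_b$. Since $L\cap T=L\cap S_0$ is a
  point, also $\sdist(L,T)=3$. This gives $2n+2$ codewords.
\end{proof}

\begin{remark}
  The constant-dimension results $\smax_2(6,4;3)=77$ and
  $\smax_q(6,4;3)\geq q^6+2q^2+2q+1$ of \cite{hkk15} can be inserted
  into Theorem~\ref{thm:v-2}, as is done in \cite{hkk16}. This recovers
  every assertion of \cite[Th.~3.3]{hkk16} except
  $\smax_2(7,5)\geq 34$. That inequality rests on an explicit code
  found by computer, for which we offer no simplification. None of
  these facts enters the proof of Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aa09} R.~Ahlswede and H.~Aydinian, On error control codes for
  random network coding, in \emph{Workshop on Network Coding, Theory,
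    and Applications}, IEEE, 2009.

\bibitem{beutelspacher75} A.~Beutelspacher, Partial spreads in finite
  projective spaces and partial designs, \emph{Math. Z.},
  \textbf{145} (1975), 211--229.

\bibitem{cps18} A.~Cossidente, F.~Pavese and L.~Storme, Optimal
  subspace codes in $\mathrm{PG}(4,q)$, arXiv:1802.09793.

\bibitem{etzion13} T.~Etzion, Problems on $q$-analogs in coding theory,
  arXiv:1305.6126.

\bibitem{gb09} E.~M.~Gabidulin and M.~Bossert, Algebraic codes for
  network coding, \emph{Probl. Inf. Transm.}, \textbf{45} (2009),
  343--356.

\bibitem{hk18} D.~Heinlein and S.~Kurz, Binary subspace codes in small
  ambient spaces, arXiv:1804.02219.

\bibitem{hkk15} T.~Honold, M.~Kiermaier and S.~Kurz, Optimal binary
  subspace codes of length $6$, constant dimension $3$ and minimum
  distance $4$, \emph{Contemp. Math.}, \textbf{632} (2015), 157--176;
  arXiv:1311.0464.

\bibitem{hkk16} T.~Honold, M.~Kiermaier and S.~Kurz, Constructions and
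  bounds for mixed-dimension subspace codes, \emph{Adv. Math. Commun.},
  \textbf{10} (2016), 649--682; arXiv:1512.06660.

\bibitem{hkk-spreads} T.~Honold, M.~Kiermaier and S.~Kurz, Partial
  spreads and vector space partitions, arXiv:1611.06328.

\bibitem{hkk-johnson} T.~Honold, M.~Kiermaier and S.~Kurz, Johnson type
  bounds for mixed dimension subspace codes, arXiv:1808.03580.

\bibitem{kk08} R.~Koetter and F.~R.~Kschischang, Coding for errors and
  erasures in random network coding, \emph{IEEE Trans. Inform. Theory},
  \textbf{54} (2008), 3579--3591.

\end{thebibliography}

\end{document}
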